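\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Homotopy Correspondences and the Operations of Fibered Multiderivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{HAUPTSATZ}[SATZ]{Main theorem}
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{BEISPIEL}[SATZ]{Example}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.5em}{\thmnumber{#2}.}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CAT}{\mathcal{CAT}}
\newcommand{\op}{\mathrm{op}}
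\newcommand{\cor}{\mathrm{cor}}
\newcommand{\hot}{\mathrm{hot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dia}{\mathrm{Dia}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Hot}{\mathrm{Hot}}
\newcommand{\Cor}{\mathrm{Cor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\maketitle

{\footnotesize {\em Keywords:} fibered multiderivators, monoidal derivators, correspondences, natural operations, coherence, six-functor-formalisms}

\section*{Abstract}

H\"ormann characterized fibered multiderivators over $\SSS$ by means of a 2-multicategory $\Dia^{\cor}(\SSS)$ of correspondences of diagrams. We replace $\Dia^{\cor}(\SSS)$ by its localization at an explicit class of weak equivalences and prove that the resulting description is optimal. Left fibered multiderivators, together with their morphisms, are the pseudo-functors on the localization which satisfy (Der1) and (Der2). Every natural operation on them is a sum of correspondences, and the localization determines all natural transformations between such operations and all identities between these. The base $\SSS$ is arbitrary, and symmetric and 2-categorical bases are allowed. For represented bases the localization is computed in terms of diagrams of simplicial sets.

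\tableofcontents

\section*{Introduction}

\subsection*{Fibered multiderivators and correspondences}

Let $\SSS$ be a pre-multiderivator satisfying (Der1) and (Der2). A left fibered multiderivator $\DD \to \SSS$ \cite{Hor15} has a category $\DD(X):=\DD(I)_S$ for each pair $X=(I,S)$ of a small category $I$ and an object $S\in \SSS(I)$. These categories are related by restrictions $\alpha^*$, left Kan extensions $\beta_!$, and push-forwards $f_\bullet$ along multimorphisms of $\SSS$. The last include tensor products.

A correspondence from $(I_1,S_1),\dots,(I_n,S_n)$ to $(J,T)$ consists of functors and a multimorphism
\[ I:=I_1\times\cdots\times I_n \xleftarrow{\ \alpha\ } A \xrightarrow{\ \beta\ } J, \qquad f\in \Hom_{\SSS(A)}(\alpha_1^*S_1,\dots,\alpha_n^*S_n;\beta^*T). \]
Such a correspondence $\xi$ acts on $\DD$ as the functor
\[ \xi_\bullet := \beta_!\, f_\bullet(\alpha_1^*-,\dots,\alpha_n^*-). \]
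H\"ormann organized the correspondences into a 2-multicategory $\Dia^{\cor}(\SSS)$. He proved \cite[Main theorem 6.12]{Hor16} that a given strict morphism $\DD\to\SSS$, with $\DD$ satisfying (Der1) and (Der2), is left (resp.\ right) fibered exactly when $\Dia^{\cor}(\DD)\to\Dia^{\cor}(\SSS)$ is a 1-opfibration (resp.\ 1-fibration).

This theorem provides a sound calculus: each 2-morphism of correspondences yields a natural transformation, and each equality of 2-morphisms yields a commutative diagram. The calculus is not complete. Already for monoidal derivators it misses natural transformations, and it distinguishes 2-morphisms that always act in the same way (Example~\ref{EXMON}). Our aim is to find the complete calculus.

\subsection*{Homotopy correspondences}

Take $\Dia=\Cat$. Call a 2-morphism of $\Dia^{\cor}(\SSS)$ a {\bf weak equivalence} if the induced functors
\[ i\times_{/I}A\times_{/J} j \longrightarrow i\times_{/I}A'\times_{/J} j \qquad (i\in I,\ j\in J) \]
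are weak homotopy equivalences. Let $\Hot^{\cor}(\SSS)$ be obtained by inverting these 2-morphisms.

A {\bf natural operation} is a family of functors $\DD(X_1)\times\dots\times\DD(X_n)\to\DD(Y)$, pseudo-natural in the left fibered multiderivator $\DD$. Natural operations form a category $\Op(X_1,\dots,X_n;Y)$. For a word $w=(k_1,\dots,k_r)$ in the letters $1,\dots,n$ we write $X_w=(X_{k_1},\dots,X_{k_r})$.

\vspace{0.2cm}

{\bf Main theorem \ref{MAIN}} (for pre-multiderivators). {\em Let $\SSS$ be any pre-multiderivator with domain $\Cat$ satisfying (Der1) and (Der2).
\begin{enumerate}
\item The 2-category of left fibered multiderivators over $\SSS$ is biequivalent to that of the pseudo-functors $\Hot^{\cor}(\SSS)\to\CAT$ satisfying (Der1) and (Der2).
\item A 2-morphism of $\Dia^{\cor}(\SSS)$ acts invertibly on every left fibered multiderivator if and only if it is a weak equivalence.
\item There is an equivalence of categories
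\[ \bigoplus_w \Hom_{\Hot^{\cor}(\SSS)}(X_w;Y)\ \xrightarrow{\ \sim\ }\ \Op(X_1,\dots,X_n;Y) \]
which sends $(\xi_w)_w$ to the operation $(E_1,\dots,E_n)\mapsto\coprod_w \xi_{w,\bullet}(E_w)$. Here $\bigoplus$ is the category of families in which almost all members are empty.
\end{enumerate}}

\vspace{0.2cm}

In the language of \cite[Proposition 2.16]{Hor16}, part 1 says that the 1-opfibration $\Dia^{\cor}(\DD)\to\Dia^{\cor}(\SSS)$ descends to $\Hot^{\cor}(\SSS)$, and that no pre-multiderivator $\DD$ has to be given in advance. By part 3 the categories of 1-morphisms of $\Hot^{\cor}(\SSS)$ embed fully faithfully into the categories of operations. Hence no further 2-morphism can be added or inverted, and no two can be identified.

If $\SSS$ is represented by a locally small multicategory $\mathcal S$, then $\Hom_{\Hot^{\cor}(\SSS)}(X_1,\dots,X_n;Y)$ is the homotopy category of diagrams of simplicial sets on the category of elements of
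\[ I^{\op}\times J\to \mathrm{Set},\qquad (i,j)\mapsto \Hom_{\mathcal S}(S_1(i_1),\dots,S_n(i_n);T(j)). \]

We prove the theorem for more general bases. They include those defined by the 2-multicategory of correspondences in a category, over which six-functor-formalisms live. We also prove the symmetric version, in which the sum in part 3 is replaced by its orbit category under permutations. One consequence is that symmetric monoidal left derivators have no natural coherent $\Sigma_2$-action lifting the symmetry of $E\otimes E$ (Example~\ref{EXSYM}). For other diagram categories, parts 1 and 3 hold with a less explicit localization (Proposition~\ref{ANYDIA}).

The classification concerns the left adjoint half of the formalism. For right fibered multiderivators we prove that the pull-back functors invert weak equivalences (Theorem~\ref{INV}), but we do not classify composites of left and right adjoints.

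\subsection*{Earlier work}

The model for part 3 is Cisinski's theorem \cite[Corollaire 3.26]{Cis08}, preceded by work of Heller \cite{Hel88}: simplicial presheaves on a small category form its free cocompletion among derivators. This is essentially the case of a trivial base without multimorphisms. H\"ormann \cite[Theorem 7.1]{Hor21} reproved and extended it using categories of diagrams. Cisinski and Tabuada \cite[Appendix A]{CT12} gave a version for a small symmetric monoidal category. These results concern the cocompletion of a represented prederivator among non-fibered derivators. For a general $\SSS$ the free object has no evident model category, and we construct it directly. The two main steps are the invariance statement Proposition~\ref{KEY} and the verification of (Der2) for the localization in Proposition~\ref{CONS}.

Theorem~\ref{UNIV} is a variant of the universal property of spans \cite{Her00,DPP04}; see \cite{Mac20,CLL25} for $(\infty,2)$-categorical versions. The reconstruction of a pre-multiderivator from an opfibration over $\Dia^{\cor}$ is outlined in \cite[8.6]{Hor16}. The main theorem of \cite{Hor16} was extended to pre-2-multiderivators in \cite{Hor17}, still with unlocalized correspondences.

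\subsection*{Overview}

Section~\ref{SBASE} introduces bases and derivators over them. Section~\ref{SCOR} constructs the correspondences in a base and proves their universal property. Section~\ref{SWE} studies the localization, and Section~\ref{SINV} shows that it acts on every derivator. In Section~\ref{SFREE} we construct free derivators and prove the main theorem. Section~\ref{SEX} contains examples.

\section{Bases and fibered multiderivators}\label{SBASE}

\begin{PAR}
We use the terminology of 2-(op)multicategories from \cite[\S\S1--2]{Hor16}. Let $\Dia$ be a diagram category \cite[Definition 1.1.1]{Hor15} closed under comma categories. Categories not assumed to be small belong to a fixed larger universe. We abbreviate comma categories to $A/b$ and $b/A$, and lists to $\vec X$. Juxtaposition denotes composition of 1-morphisms or whiskering, and a dot denotes vertical composition.

All statements have a plain and a symmetric version. In the symmetric version pseudo-functors carry coherent isomorphisms expressing their equivariance, and transformations respect these.

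Axiom (Der1) says that finite disjoint unions are taken to products, and (Der2) says that isomorphisms are detected on objects. We include the empty union in (Der1). This is harmless: the binary case forces the sets of multimorphisms over $\emptyset$ to have at most one element, and the empty ones can be filled.
\end{PAR}

We regard $\Dia$ as a 2-opmulticategory with $\Hom(A;I_1,\dots,I_n)=\Fun(A,\prod I_k)$.

\begin{DEF}
A {\bf base} is a 2-opmulticategory $\K$, with categories of 1-morphisms $\K(V;\vec X)$, together with a strict functor $|-|:\K\to\Dia$ satisfying the following axioms.
\begin{itemize}
\item[(B1)] Every functor $\beta:A\to|Y|$ in $\Dia$ has a Cartesian lift $\beta^*Y\to Y$. Here $Z\to Y$ is called {\bf Cartesian} if
\[ \K(V;\Gamma,Z,\Gamma')\to\K(V;\Gamma,Y,\Gamma')\times_{\Fun(|V|,|Y|)}\Fun(|V|,|Z|) \]
is an isomorphism of categories for all $V$ and all lists $\Gamma,\Gamma'$.
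\item[(B2)] If $|V|=A_1\amalg\dots\amalg A_r$ with $r\ge0$, and $V_k\to V$ are Cartesian lifts of the inclusions, then $\K(V;\vec X)\to\prod_k\K(V_k;\vec X)$ is an isomorphism.
\end{itemize}
\end{DEF}

\begin{BEISPIEL}\label{BASE1}
A pre-multiderivator $\SSS$ satisfying (Der1) gives the base $\Dia^{\op}(\SSS)$ of \cite[5.9]{Hor16}. Its objects are the pairs $(I,S)$. A 1-morphism $(J,T)\to (I_k,S_k)_k$ consists of functors $\alpha_k:J\to I_k$ and of $f\in\Hom_{\SSS(J)}(\alpha_1^*S_1,\dots,\alpha_n^*S_n;T)$. A 2-morphism $(\alpha,f)\Rightarrow(\alpha',f')$ is a transformation $\nu:\alpha\Rightarrow\alpha'$ with $f=f'\circ\SSS(\nu)$. The morphisms $(\beta,\id):(A,\beta^*T)\to(J,T)$ are Cartesian.
\end{BEISPIEL}

\begin{BEISPIEL}\label{BASE2}
A 2-multicategory $\mathcal S$ gives a base whose objects are the pairs $(I,S)$ with $S:I\to\mathcal S$ a pseudo-functor. For $X_k=(I_k,S_k)$ and $Y=(J,T)$, let $C(\vec X;Y)$ be the category of triples
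\[ \textstyle (i,j,f),\qquad i\in\prod I_k,\quad j\in J,\quad f\in\Hom_{\mathcal S}(\vec S(i);T(j)). \]
Its morphisms are the triples $(v:i\to i',\ u:j\to j',\ T(u)f\Rightarrow f'\vec S(v))$. It is opfibered over $J$. Let $\K(Y;\vec X)$ be its category of sections, with composition given by pasting squares. Restricting $S_k$ or $T$ along a functor replaces $C(\vec X;Y)$ by its pull-back. This gives (B1) and (B2). For an ordinary multicategory we obtain Example~\ref{BASE1} for the represented pre-multiderivator.
\end{BEISPIEL}

\begin{PAR}\label{PB}
A {\bf point} of $Y$ is a Cartesian morphism $j:Y_j\to Y$ over an object $j$ of $|Y|$. An {\bf opfibration} in $\K$ is a Cartesian morphism lying over an opfibration of categories.

Let $g:V\to\vec Y$ be a 1-morphism and let $e_k:Z_k\to Y_k$ be opfibrations. Let $p:P\to V$ be a Cartesian lift of $|V|\times_{|\vec Y|}|\vec Z|\to|V|$. It is an opfibration. There is a unique $q:P\to\vec Z$ over the second projection with $\vec e\, q=gp$. We call $(P,p,q)$ the {\bf multipullback}. Multipullbacks can be pasted, because this is so in $\Dia$. For every $U$, axiom (B1) gives
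\begin{equation}\label{EQPB}
\K(U;P)=\K(U;V)\times_{\K(U;\vec Y)}\K(U;\vec Z).
\end{equation}
Moreover $\K(U;\vec Z)\to\K(U;\vec Y)$ is an opfibration, being a pull-back of $\Fun(|U|,|\vec Z|)\to\Fun(|U|,|\vec Y|)$.
\end{PAR}

\begin{DEF}\label{KDER}
A {\bf left $\K$-derivator} is a pseudo-functor of 2-multicategories $D:\K^{1-\op}\to\CAT$, written $g\mapsto g^*$, with the following properties.
\begin{itemize}
\item[(D1)] In the situation of (B2), $D(V)\to\prod_k D(V_k)$ is an equivalence.
\item[(D2)] The functors $j^*$, for the points $j$ of $Y$, are jointly conservative.
\item[(D3)] For every opfibration $e$, the functor $e^*$ has a left adjoint $e_!$.
\item[(D4)] In the situation of \ref{PB}, the exchange morphism $p_!q^*\to g^*(e_{1,!}-,\dots,e_{n,!}-)$ is invertible.
\end{itemize}
Morphisms are the pseudo-natural transformations commuting with all $e_!$. The 2-morphisms are the modifications.
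\end{DEF}

Axioms (D1) and (D2) are the form that (Der1) and (Der2) take for pseudo-functors.

\begin{PAR}
Let $\DD$ and $\SSS$ satisfy (Der1) and (Der2). Recall from \cite[\S1.3]{Hor15} that a strict morphism $\DD\to\SSS$ is a left fibered multiderivator if the following hold.
\begin{itemize}
\item[(FDer0)] Each $\DD(I)\to\SSS(I)$ is an opfibration of multicategories, and the functors $\alpha^*$ preserve coCartesian morphisms.
\item[(FDer3)] Each $\alpha^*:\DD(J)_T\to\DD(I)_{\alpha^*T}$ has a left adjoint $\alpha_!$.
\item[(FDer4)] Kan's formula holds: the base change morphism of the comma square of $\alpha$ and any $j\in J$ is invertible.
\item[(FDer5)] For an opfibration $\alpha$, the exchange morphism
\[ \alpha_!(\alpha^*f)_\bullet(\alpha^*-,\dots,-,\dots,\alpha^*-)\to f_\bullet(-,\dots,\alpha_!-,\dots,-) \]
is invertible.
\end{itemize}
As morphisms we take the pseudo-natural transformations over $\SSS$ which preserve coCartesian morphisms and commute with all $\alpha_!$. As 2-morphisms we take the modifications over $\SSS$.
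\end{PAR}

\begin{PROP}\label{COMPARE}
The 2-category of left fibered multiderivators over $\SSS$ is biequivalent to that of left $\Dia^{\op}(\SSS)$-derivators.
\end{PROP}

\begin{proof}
First impose only (FDer0). Put $D(I,S)=\DD(I)_S$ and $(\alpha,f)^*=f_\bullet(\alpha_1^*-,\dots,\alpha_n^*-)$. Conversely, given $D$, let $\DD(I)$ be the Grothendieck construction of the restriction of $D$ to the morphisms $(\id_I,\dots,\id_I,f)$. The morphisms $(\alpha,\id)$ give the functors $\alpha^*$, and the 2-morphisms $(\alpha,\SSS(\nu))\Rightarrow(\alpha',\id)$ give the transformations $\DD(\nu)$. The result is pseudo-functorial in $I$. It becomes strict if we take as objects the pairs $(u:I\to I',\,E\in\DD(I'))$, with the morphisms of the objects $u^*E$. This is the usual biequivalence between opfibrations and pseudo-functors. Since $\SSS$ satisfies (Der1) and (Der2), these axioms can be tested on the fibers of $\DD$, where they are (D1) and (D2).

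Assume (FDer3--5). Then (D3) is clear. By pasting, it suffices to prove (D4) when all but one of the $e_k$ are identities and $g$ is either $(\id,\dots,\id,f)$ or Cartesian. The first case is (FDer5). The second reduces by (D2) to the case of a point $j$. There it follows from (FDer4), because for an opfibration the inclusion $A_j\to A/j$ is a right adjoint.

Assume (D3) and (D4). Then (FDer5) holds. For $\alpha:I\to J$ consider the comma category $Q=I\times_{/J}J$, with projections $s,t$ and transformation $\mu:\alpha s\Rightarrow t$. The functor $t$ is an opfibration, and $s$ has a left adjoint $l$ with $sl=\id$ and $tl=\alpha$. The adjunction $s^*\dashv l^*$ gives
\[ \Hom_{\id}(E,\alpha^*F)\cong\Hom_{\SSS(\mu)}(s^*E,t^*F)\cong\Hom_{\id}(t_!\,\SSS(\mu)_\bullet s^*E,F). \]
Hence $\alpha_!=t_!\,\SSS(\mu)_\bullet s^*$ exists, and (FDer4) is (D4) for $t$ and a point. The formula also shows that the two notions of morphism agree.
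\end{proof}

For the bases of Example~\ref{BASE2} we take Definition~\ref{KDER} as the definition of a left fibered multiderivator. It is the pseudo-functorial counterpart of the notion in \cite{Hor17}; no comparison with that notion is used below.

\section{Correspondences in a base}\label{SCOR}

\begin{DEF}
Let $\Cor(\vec X;Y)$ be the following 2-category.
\begin{enumerate}
\item Objects are the diagrams $\xi=(e,g)$ of the form $\vec X\xleftarrow{g}Z\xrightarrow{e}Y$, where $e$ is an opfibration.
\item A 1-morphism $(\gamma,\nu):\xi\to\xi'$ consists of $\gamma:Z\to Z'$ with $e'\gamma=e$, and of $\nu:g\Rightarrow g'\gamma$.
\item A 2-morphism $(\gamma,\nu)\Rightarrow(\tilde\gamma,\tilde\nu)$ is a $\delta:\gamma\Rightarrow\tilde\gamma$ with $e'\delta=\id$ and $g'\delta\cdot\nu=\tilde\nu$.
\end{enumerate}
The category $\K^{\cor}(\vec X;Y)$ is obtained by replacing each category of 1-morphisms with its set of connected components.
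\end{DEF}

\begin{PAR}
Consider $\zeta=(e,g)\in\Cor(\vec Y;U)$ and $\xi_k=(e_k,g_k)\in\Cor(\vec X_k;Y_k)$. With the multipullback $(P,p,q)$ of $g$ and $\vec e$, put
\[ \zeta\circ\vec\xi:=(ep,\ \vec g\,q). \]
Let $(\gamma,\nu):\zeta\to\zeta'$ and $(\gamma_k,\nu_k):\xi_k\to\xi_k'$ be 1-morphisms. A {\bf filler} for them is a pair
\[ d:P\to P',\quad \lambda:\vec\gamma\,q\Rightarrow q'd,\qquad\text{with}\quad p'd=\gamma p,\quad \vec e\,'\lambda=\nu p. \]
It defines the 1-morphism
\begin{equation}\label{EQCOMP}
(d,\ \vec g\,'\lambda\cdot\vec\nu\,q):\ \zeta\circ\vec\xi\to\zeta'\circ\vec\xi\,'.
\end{equation}
\end{PAR}

\begin{LEMMA}\label{FILL}
Fillers exist, and (\ref{EQCOMP}) makes $\K^{\cor}$ a 2-multicategory.
\end{LEMMA}

As in \cite{Hor16}, we treat the canonical isomorphisms between iterated pullbacks as identities.

\begin{proof}
By (\ref{EQPB}), a filler is a lift of $\nu p$, with source $\vec\gamma q$, along the opfibration $\K(P;\vec Z')\to\K(P;\vec Y)$. A coCartesian lift maps to every other lift. Hence fillers exist, and the class of (\ref{EQCOMP}) does not depend on the filler.

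Next we vary the representatives. Given $\delta:(\gamma,\nu)\Rightarrow(\tilde\gamma,\tilde\nu)$ and a filler $(d,\lambda)$, lift $g'\delta p$ to $\lambda_1:q'd\Rightarrow q'\tilde d$, where $p'\tilde d=\tilde\gamma p$. Then $(\tilde d,\lambda_1\cdot\lambda)$ is a filler for $(\tilde\gamma,\tilde\nu)$, and $(\delta p,\lambda_1):d\Rightarrow\tilde d$ connects the two composites. Given $\delta_k:(\gamma_k,\nu_k)\Rightarrow(\tilde\gamma_k,\tilde\nu_k)$ and a filler $(d,\lambda)$ for the targets, $(d,\lambda\cdot\vec\delta q)$ is a filler for the sources with the same composite.

If $(d,\lambda)$ and $(d',\lambda')$ are fillers for consecutive morphisms, then $(d'd,\ \lambda'd\cdot\vec\gamma\,'\lambda)$ is one for their composites. With the interchange law this gives functoriality. The unit laws, and equivariance in the symmetric case, are immediate.

For associativity take a third layer $\vec\omega$ of correspondences and of morphisms between them. Let $(P_k,p_k,q_k)$ be the multipullback defining $\xi_k\circ\vec\omega_k$, with filler $(d_k,\lambda_k)$. Let $(Q,r,s)$ be the multipullback of $q$ and $\vec p$. Lifting $\lambda r$ along $\vec p\,'$ gives $d_Q:Q\to Q'$ and $\kappa:\vec d s\Rightarrow s'd_Q$ with $r'd_Q=dr$ and $\vec p\,'\kappa=\lambda r$. Then $(d_Q,\kappa)$ is a filler for $\zeta\circ(\vec\xi\circ\vec\omega)$, and $(d_Q,\ \vec q\,'\kappa\cdot\vec\lambda s)$ is a filler for $(\zeta\circ\vec\xi)\circ\vec\omega$. Both give the same morphism (\ref{EQCOMP}).
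\end{proof}

\begin{BEM}
For $\K=\Dia^{\op}(\SSS)$ this is a model of $\Dia^{\cor}(\SSS)$. The definition in \cite[Definition 5.6]{Hor16} differs in two respects. First, the left leg is required to be a fibration. Every correspondence is isomorphic to one of this kind \cite[Lemma 5.5]{Hor16}. Second, morphisms may carry a transformation $\mu:\beta'\gamma\Rightarrow\beta$. Since $\beta'$ is an opfibration, those with $\mu=\id$ form a reflective subcategory, so the connected components agree. The argument for independence of representatives still applies when $\zeta\to\zeta'$ carries such a $\mu$, and the composition of \cite{Hor16} is the one given by fillers with $\lambda=\id$.
\end{BEM}

\begin{PAR}\label{REL}
There is a functor $\K^{1-\op}\to\K^{\cor}$ given by $g\mapsto[g]:=(\id,g)$. For an opfibration $e$ put $[e]':=(e,\id)$. Morphisms of the form $(\gamma,\id)$ have fillers with $\lambda=\id$, so they compose like morphisms of ordinary spans. The usual identities for spans therefore hold:
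\begin{itemize}
\item[(R1)] $(e,g)=[e]'\circ[g]$.
\item[(R2)] $[e]'$ is left adjoint to $[e]$, with the diagonal as unit and $e$ as counit. These adjunctions are compatible with composition of opfibrations.
\item[(R3)] For a multipullback, the exchange morphism $[p]'\circ[q]\Rightarrow[g]\circ([e_1]',\dots,[e_n]')$ is the canonical identification.
\item[(R4)] A morphism $(\gamma,\nu)$ is the composite
\[ [e]'\circ[g]\Rightarrow[e]'\circ[\gamma]\circ[g']\Rightarrow[e']'\circ[g'] \]
of $[\nu]$ and the exchange morphism of the equality $[\gamma]\circ[e']=[e]$.
\end{itemize}
\end{PAR}

\begin{SATZ}\label{UNIV}
Restriction is a biequivalence from the 2-category of pseudo-functors $\K^{\cor}\to\CAT$ satisfying (D1) and (D2), with all pseudo-natural transformations and modifications, to the 2-category of left $\K$-derivators. The extension $\Psi_D$ of $D$ is given by $\Psi_D(e,g)=e_!\,g^*$.
\end{SATZ}

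\begin{proof}
A pseudo-functor $\Psi$ preserves adjunctions and exchange morphisms. By (R2) and (R3), its restriction satisfies (D3) and (D4), with $e_!=\Psi([e]')$. For a pseudo-natural transformation, naturality with respect to unit and counit identifies the constraint at $[e]'$, up to inversion, with the exchange of the constraint at $[e]$. So its restriction commutes with $e_!$.

Conversely, let $D$ be given. For $\xi=(e,g)$ put
\[ D_\xi(\vec E;F):=\Hom(g^*\vec E,\,e^*F)=\Hom(e_!\,g^*\vec E,\,F). \]
A morphism $(\gamma,\nu)$ acts contravariantly by $\rho\mapsto\gamma^*\rho\circ\nu^*$. This depends only on its class, by naturality of $\delta^*$ and because $e'\delta=\id$. For $\tau\in D_\zeta(\vec F;G)$ and $\rho_k\in D_{\xi_k}(\vec E_k;F_k)$, define the composite to be $p^*\tau\circ q^*\vec\rho$. This composition is associative and unital. It is natural in the correspondences: for a filler $(d,\lambda)$, and $\tau,\vec\rho$ over $\zeta',\vec\xi\,'$, we have
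\begin{align*}
d^*(p'^*\tau\circ q'^*\vec\rho)\circ\lambda^*\circ q^*\vec\nu^{\,*}
&=p^*\gamma^*\tau\circ\lambda^*\circ q^*\vec\gamma^{\,*}\vec\rho\circ q^*\vec\nu^{\,*}\\
&=p^*(\gamma^*\tau\circ\nu^*)\circ q^*(\vec\gamma^{\,*}\vec\rho\circ\vec\nu^{\,*}).
\end{align*}
The first equality is naturality of $\lambda^*$, and the second uses $\vec e\,'\lambda=\nu p$.

By the Yoneda lemma we obtain coherent natural morphisms
\[ \Psi_D(\zeta\circ\vec\xi)\to\Psi_D(\zeta)\circ(\Psi_D(\xi_k))_k. \]
They are $e_!$ applied to the exchange morphisms of (D4), hence invertible. Thus $\Psi_D$ is a pseudo-functor extending $D$. A morphism $\phi:D\to D'$ induces maps $D_\xi(\vec E;F)\to D'_\xi(\phi\vec E;\phi F)$ compatible with all this structure. The resulting constraints are invertible because $\phi$ commutes with $e_!$. Modifications extend in the same way. In the symmetric case, the equivariance of $D$ gives that of the sets $D_\xi$.

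Finally, let $D$ be the restriction of $\Psi$. Then (R1) gives isomorphisms $\Psi(\xi)\cong\Psi_D(\xi)$. They are natural in $\xi$ by (R4), and compatible with composition by (R2) and (R3). They are natural in $\Psi$, because the constraint of a transformation at $[e]'\circ[g]$ is determined by those at $[e]$ and $[g]$.
\end{proof}

\section{Weak equivalences of correspondences}\label{SWE}

From now on $\Dia=\Cat$, except in Proposition~\ref{ANYDIA}.

\begin{PAR}
A functor is a weak equivalence if its nerve is. We write $\Hot(M)$ for the category of functors from $M$ to simplicial sets, localized at the objectwise weak equivalences. The nerve $N$ and the category of simplices $\Delta/-$ identify it with the corresponding localization of $\Cat^M$, since the last vertex maps $\Delta/NA\to A$ and $N(\Delta/K)\to K$ are natural weak equivalences.

Consider pairs $(A,\,x:A\to\mathcal C)$, with morphisms $(\gamma:A\to A',\ \nu:x\Rightarrow x'\gamma)$. Such a morphism is a {\bf $\mathcal C$-equivalence} if $c/A\to c/A'$ is a weak equivalence for every $c\in\mathcal C$. Thomason's theorem \cite{Tho79} identifies the nerve of a Grothendieck construction with the homotopy colimit of the nerves of its fibers. We use it together with the following standard consequences of it and of \cite{Qui73,BK72}.
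\begin{itemize}
\item[(T1)] A functor over $B$ between opfibrations is a weak equivalence if it is one on each fiber. If $B$ is a groupoid, the converse holds.
\item[(T2)] For an opfibration $Q\to\mathcal C$, a $\mathcal C$-equivalence induces a weak equivalence $A\times_{\mathcal C}Q\to A'\times_{\mathcal C}Q$. Indeed, $A\times_{\mathcal C}Q$ models the homotopy colimit of $c\mapsto NQ_c$ weighted by $N(-/A)$.
\item[(T3)] A functor $\mathcal C\to\mathcal D$ takes $\mathcal C$-equivalences to $\mathcal D$-equivalences. This is (T2) for $Q=d/\mathcal C$.
\end{itemize}
\end{PAR}

Let $\xi=(\vec X\xleftarrow{g}Z\to Y)$ be a correspondence, and put $A=|Z|$. For a point $j$ of $Y$, the fiber $A_j$ is also the fiber of $\K(Y_j;Z)\to\K(Y_j;Y)$ over $j$. Composition with $g$ therefore gives a functor $A_j\to\K(Y_j;\vec X)$.

\begin{DEF}\label{DEFWE}
A morphism $\xi\to\xi'$ is a {\bf weak equivalence} if $A_j\to A'_j$ is a $\K(Y_j;\vec X)$-equivalence for every point $j$ of $Y$.
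\end{DEF}

This depends only on the class of the morphism in $\K^{\cor}$. By definition, $\theta$ is a weak equivalence if and only if all $[j]\circ\theta$ are.

\begin{PROP}\label{WHISKER}
The composition functors of $\K^{\cor}$ preserve weak equivalences.
\end{PROP}

\begin{proof}
Consider $\zeta\circ\vec\xi$ with $\zeta=(\vec Y\leftarrow V\to U)$. We may assume that $|U|$ is a point, and we may vary one argument at a time. Put $B=|V|$, $\mathcal C=\K(U;\vec Y)$ and $\mathcal D=\K(U;\vec X)$. Then $|P|=B\times_{\mathcal C}\K(U;\vec Z)$. For $h\in\mathcal D$ this gives
\[ h/|P|=B\times_{\mathcal C}Q,\qquad Q:=h/\K(U;\vec Z). \]
The functor $Q\to\mathcal C$ is a composite of opfibrations. So (T2), with a coCartesian filler, settles the case of a weak equivalence $\zeta\to\zeta'$.

For a weak equivalence $\xi_k\to\xi'_k$, absorb the other arguments into $\zeta$ and put $A=|Z_k|$. An object $b\in B$ gives a morphism $U\to\vec Y$. It factors, in the $k$-th slot, through a point $j(b)$ of $Y_k$. The fiber of the opfibration $h/|P|\to B$ over $b$ is $h/A_{j(b)}$, formed with respect to the resulting composite
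\[ A_{j(b)}\to\K(Y_{k,j(b)};\vec X_k)\to\mathcal D. \]
Now apply (T3) and (T1).
\end{proof}

Localization commutes with finite products of categories. Inverting the weak equivalences in each $\K^{\cor}(\vec X;Y)$ therefore yields a 2-multicategory $\K^{\hot}$, the {\bf 2-multicategory of homotopy correspondences}.

\begin{PAR}
Call a functor $r:\mathcal A\to\mathcal B$ a {\bf right fibration} if all $\mathcal A/a\to\mathcal B/r(a)$ are equivalences. Such a functor is conservative.

Fix $\vec X$ and $Y$, and put $J=|Y|$. For $\beta:A\to J$ let $\XX(A):=\K(\beta^*Y;\vec X)$. By (B1) this is a contravariant 2-functor on small categories over $J$. A correspondence amounts to an opfibration $A\to J$ and an object $x\in\XX(A)$. A morphism amounts to a functor $\gamma$ over $J$ and a morphism $\nu:x\to\gamma^*x'$.
\end{PAR}

\begin{DEF}
The base $\K$ is {\bf admissible} if for all $\vec X,Y$ there are an opfibration $C\to J$ of small categories and a 2-natural family of right fibrations
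\[ \XX(A)\to\Fun_J(A,C),\qquad x\mapsto\bar x. \]
It is {\bf strongly admissible} if these functors can be chosen to be equivalences.
\end{DEF}

\begin{BEISPIEL}\label{ADM}
Every base $\Dia^{\op}(\SSS)$ is admissible. Take $C=I\times J$ with $I=\prod I_k$; the functor $(\alpha,f)\mapsto\alpha$ is a discrete fibration.

The base of Example~\ref{BASE2} is admissible, with the same $C$, if the 2-morphisms of $\mathcal S$ are invertible. It is strongly admissible, for arbitrary 2-morphisms, if the categories of 1-morphisms of $\mathcal S$ are essentially small. In that case take for $C$ a small model of $C(\vec X;Y)$.
\end{BEISPIEL}

\begin{PAR}
For the rest of this section $\K$ is admissible. After replacing $C$ by an equivalent opfibration, we assume that it is split. Let $\Cor_C$ be defined like $\Cor(\vec X;Y)$, with $\Fun_J(-,C)$ in place of $\XX$. The functor
\[ \Cor(\vec X;Y)\to\Cor_C,\qquad \xi\mapsto\bar\xi, \]
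is a right fibration of the underlying 1-categories, because the functors $\XX(A)/\gamma^*x'\to\Fun_J(A,C)/\bar x'\gamma$ are equivalences. Call a morphism of $\Cor_C$ a weak equivalence if each $A_j\to A_j'$ is a $C_j$-equivalence.
\end{PAR}

\begin{LEMMA}\label{TEST}
A morphism of $\Cor(\vec X;Y)$ is a weak equivalence if and only if its image in $\Cor_C$ is.
\end{LEMMA}

\begin{proof}
The functor $\K(Y_j;\vec X)\to C_j$ is a right fibration. For $c\in C_j$ let $\mathcal G_c$ be the groupoid of pairs $(h,\ c\cong\bar h)$. Every morphism $c\to\bar x_a$ lifts to some $h\to x_a$, uniquely up to unique isomorphism. Hence the Grothendieck construction of $h\mapsto h/A_j$ over $\mathcal G_c$ is equivalent to $c/A_j$, naturally in $\xi$. Every $h$ occurs for some $c$, so (T1) gives the claim.
\end{proof}

For $\K=\Dia^{\op}(\SSS)$ the inclusion $i/A_j\to i\times_{/I}A\times_{/J}j$ has a left adjoint. So Definition~\ref{DEFWE} agrees with the definition in the introduction, and $\K^{\hot}=\Hot^{\cor}(\SSS)$.

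Let $M$ be the fiberwise opposite of $C$. Its objects are the pairs $(j,\,c\in C_j)$, and its morphisms $(j,c)\to(j',c')$ are the pairs $(u:j\to j',\ c'\to u_*c)$. The following is a relative, strictly functorial form of \cite[Proposition 4.6]{Hor16}.

\begin{PROP}\label{PIXI}
There are functors $\Pi:\Cor_C\to\Cat^M$ and $\Xi:\Cat^M\to\Cor_C$ preserving weak equivalences, a natural weak equivalence $\Xi\Pi\to\id$, and a zigzag of natural weak equivalences between $\Pi\Xi$ and $\id$.
\end{PROP}

\begin{proof}
For $\xi=(A,x)$ let $\Pi\xi(j,c)$ be the category of pairs $(s,\varphi)$, where $s:j/J\to A$ is a functor over $J$ and $\varphi:c\to xs(\id_j)$ is a morphism in $C_j$. A morphism $(u,\ c'\to u_*c)$ acts by restricting $s$ to $j'/J$ and replacing $\varphi$ by
\[ c'\to u_*c\to u_*xs(\id_j)\to xs(u). \]
This is strictly functorial in $(j,c)$ and in $\xi$. Evaluation at $\id_j$ is a functor $\Pi\xi(j,c)\to c/A_j$, natural in $\xi$. It has a left adjoint, given by coCartesian extension. Thus $\Pi$ preserves weak equivalences.

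For $F\in\Cat^M$ let $\Xi F$ be the split opfibration over $J$ whose fiber at $j$ is the fibration over $C_j$ associated with $F(j,-)$. It projects to $C$. Put $F^+(j,c)=c/(\Xi F)_j$. There are morphisms
\[ F\longleftarrow F^+\longrightarrow\Pi\Xi F \]
in $\Cat^M$, natural in $F$. The first sends $(\psi:c\to c',\ t\in F(j,c'))$ to $\psi^*t$, and objectwise it has the left adjoint $t\mapsto(\id_c,t)$. The second extends along the splitting, and objectwise it is a section of evaluation. So both are weak equivalences, and $\Xi$ preserves weak equivalences.

Finally, define $\Xi\Pi\xi\to\xi$ by the functor $(j,c,s,\varphi)\mapsto s(\id_j)$ and the transformation $\varphi$. A morphism over $u:j\to j'$ is sent to the composite $s(\id_j)\to s(u)\to s'(\id_{j'})$. This is natural in $\xi$. The composite
\[ \Pi\xi(j,c)\to c/(\Xi\Pi\xi)_j\to c/A_j \]
is evaluation, and its first functor is the left adjoint just mentioned. So its second functor is a weak equivalence.
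\end{proof}

\begin{KOR}\label{COMPUTE}
If $\K$ is strongly admissible, then $\K^{\hot}(\vec X;Y)\simeq\Hot(M)$.
\end{KOR}

\begin{proof}
By Lemma~\ref{TEST} and Proposition~\ref{PIXI}, $N\Pi$ identifies the localization of the 1-category $\Cor(\vec X;Y)$ with $\Hot(M)$. It sends 2-morphisms to simplicial homotopies. So passing to connected components first does not change the localization.
\end{proof}

For a general admissible base we have no such model. The next statement is what we need in its place.

\begin{PROP}\label{CONS}
Let $\K$ be admissible.
\begin{enumerate}
\item A morphism of $\K^{\cor}(\vec X;Y)$ which becomes invertible in $\K^{\hot}$ is a weak equivalence.
\item Every morphism of $\K^{\hot}(\vec X;Y)$ has the form $vt$, where $t$ is invertible and $v$ comes from $\K^{\cor}$.
\item The functors $\K^{\hot}(\vec X;Y)\to\K^{\hot}(\vec X;Y_j)$ are jointly conservative.
\end{enumerate}
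\end{PROP}

\begin{proof}
1. The functors $\xi\mapsto h/A_j$ to homotopy types factor through the localization.

2. Consider $\xi_1\xrightarrow{u}\xi_2\xleftarrow{w}\xi_3$ in $\Cor(\vec X;Y)$, with $w$ a weak equivalence. By induction on the length of a zigzag, it suffices to write $w^{-1}u$ in the stated form.

Put $F_i=\Pi\bar\xi_i$. Factor $NF_1\to NF_2$ as a weak equivalence $NF_1\to K$ followed by an objectwise Kan fibration. Put $K'=K\times_{NF_2}NF_3$. By right properness of simplicial sets, $K'\to K$ is a weak equivalence. Using the last vertex maps and $\Xi\Pi\to\id$, we obtain a zigzag
\[ \bar\xi_1\leftarrow\Xi(\Delta/NF_1)\to\Xi(\Delta/K)\leftarrow\Xi(\Delta/K')\to\bar\xi_3 \]
whose first three arrows are weak equivalences. The whole zigzag lies in $\Cor_C/\bar\xi_2$, which is equivalent to $\Cor(\vec X;Y)/\xi_2$. So it lifts to a zigzag from $\xi_1$ to $\xi_3$ over $\xi_2$. By Lemma~\ref{TEST}, the first three lifted arrows define an isomorphism $t$ in $\K^{\hot}$. Let $v$ be the fourth. Since all arrows lie over $\xi_2$, we have $u=wvt$.

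3. If $vt$ is invertible at every point, then so is $v$. By 1., $v$ is a weak equivalence.
\end{proof}

\section{Homotopy invariance}\label{SINV}

\begin{PAR}
Let $\EE$ be an ordinary left derivator with domain $\Cat$, not necessarily strict. A functor $\gamma:A\to A'$ and a morphism $G\to\gamma^*G'$ induce a morphism $\hocolim_AG\to\hocolim_{A'}G'$. It is invertible in each of the following cases.
\begin{itemize}
\item[(H1)] $G=\gamma^*G'$, and $\gamma$ is a right adjoint.
\item[(H2)] $\gamma$ is a functor over some category $B$, and the corresponding morphisms for all $A/b\to A'/b$ are invertible. If $A$ and $A'$ are opfibered over $B$, one may use the fibers instead.
\item[(H3)] $G=\gamma^*G'$, the object $G'$ is constant, and $\gamma$ is a weak equivalence.
\end{itemize}
Statement (H1) follows from 2-functoriality, and (H2) from Kan's formula, (Der2) and (H1). Statement (H3) follows from these and Cisinski's theorem on the minimal basic localizer \cite{Cis04}, in the form \cite[Theorem 1.5]{Cis09}. That theorem concerns a weakly saturated class of functors which contains $A\to\cdot$ whenever $A$ has a final object, and which contains $A\to B$ whenever it contains all $A/b\to B/b$. It says that such a class contains all weak equivalences.
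\end{PAR}

An object of $\EE(B)$ is {\bf locally constant} if its underlying diagram inverts all morphisms. For model categories and two-sided derivators the following lemma is due to Cisinski \cite{Cis09}. We include a proof because we have no right Kan extensions.

\begin{LEMMA}\label{LC}
If $G\in\EE(B)$ is locally constant and $u:A\to B$ is a weak equivalence, then $\hocolim_Au^*G\to\hocolim_BG$ is invertible.
\end{LEMMA}

\begin{proof}
For any category $A$ over $B$, let $\Phi(A)$ be the homotopy colimit of the restriction of $G$. By (Der2), the restriction of $G$ to a category with a final object is constant up to isomorphism. By (H2) and (H3) we obtain:

$(*)$ $\Phi$ inverts every functor $A\to A'$ over $B$ for which all $A/b\to A'/b$ are weak equivalences.

For a simplicial set $K$ over $NB$ put $\Phi(K)=\Phi(\Delta/K)$, using the last vertex functor. We have
\[ (\Delta/K)/b=\Delta/(K\times_{NB}N(B/b)). \]
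Hence $(*)$ shows that $\Phi(NA)\cong\Phi(A)$, and that $\Phi$ inverts trivial Kan fibrations. By (H3) it inverts horn inclusions over $NB$, since $G$ is constant on each simplex.

Let $(K_t)_{t\in T}$ be a diagram over $NB$ which is a discrete family, a span with one injective leg, or a sequence. Its colimit is a homotopy colimit, and remains so after pull-back to $N(B/b)$. By Thomason's theorem, $(*)$ applies to $\int_T\Delta/K_t\to\Delta/\colim K_t$. Now use (H2) over $T$: a morphism between such diagrams that is objectwise inverted by $\Phi$ induces a morphism of colimits inverted by $\Phi$. Thus $\Phi$ inverts countable composites of push-outs of sums of horn inclusions.

By the small object argument, $Nu$ is such a composite followed by a Kan fibration. This fibration is trivial because $u$ is a weak equivalence.
\end{proof}

\begin{PROP}\label{KEY}
Let $C$ be a small category, and let $\XX\to\Fun(-,C)$, $x\mapsto\bar x$, be a strict morphism of prederivators consisting of right fibrations. Let $G:\XX\to\EE$ be a pseudo-natural transformation. Let $\gamma:A\to A'$ and $\nu:x\to\gamma^*x'$ be such that $(\gamma,\bar\nu)$ is a $C$-equivalence. Then
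\[ \hocolim_AG(x)\to\hocolim_{A'}G(x') \]
is invertible.
\end{PROP}

\begin{proof}
Right fibrations are conservative. Hence, for any $y\in\XX(B)$, the underlying diagram of $G(y)$ inverts every morphism of $B$ that $\bar y$ inverts.

Let $\tw(C)$ be the twisted arrow category, with objects $c\to c'$, taken covariant in $c$ and contravariant in $c'$. Let $A^\natural$ be the category of pairs $(a,\ c\to c'\to\bar xa)$, covariant in $a$ and $c$ and contravariant in $c'$. It is opfibered over $\tw(C)$ with fibers $c'/A$. It is also opfibered over $A$, by a functor $\pi$, with fibers $\tw(C/\bar xa)$.

The composites $c\to\bar xa$ form a natural transformation with target $\bar x\pi$. Lift it, up to isomorphism, to a morphism $x^\natural\to\pi^*x$ in $\XX(A^\natural)$. Do the same for $x'$. The right fibration property gives a commutative square
\[ \begin{array}{ccc}
(A^\natural,x^\natural)&\longrightarrow&(A'^\natural,x'^\natural)\\
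\downarrow&&\downarrow\\
(A,x)&\longrightarrow&(A',x')
\end{array} \]
in which $x^\natural$ maps isomorphically to the restriction of $x'^\natural$. We show that the top arrow and the vertical arrows induce isomorphisms on homotopy colimits.

For the top arrow use (H2) over $\tw(C)$. On the fiber over $c\to c'$ we have the weak equivalence $c'/A\to c'/A'$. The image of $x'^\natural$ in $C$ is constant on this fiber, so $G(x'^\natural)$ is locally constant there. Lemma~\ref{LC} applies.

For the left vertical arrow use (H2) over $A$. Put $t=\bar xa$, and let $H$ be the restriction of $G(x^\natural)$ to $\tw(C/t)$. The source functor $s:\tw(C/t)\to C/t$ has the left adjoint $l(c\to t)=(c\to t\xrightarrow{\id}t)$. The counit $ls\Rightarrow\id$ is the identity on $c$, so (Der2) gives $H\cong s^*l^*H$. Applying (H1) to $s$ and to the final object of $C/t$, we find that $\hocolim H$ is the value of $H$ at $l(\id_t)$. The morphism from this value to $G(x)_a$ is invertible, because it comes from a morphism over $\id_t$. The right vertical arrow is treated in the same way.
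\end{proof}

\begin{SATZ}\label{INV}
\begin{enumerate}
\item If $\K$ is admissible, then $\Psi_D$ inverts weak equivalences for every left $\K$-derivator $D$.
\item Let $\DD\to\SSS$ be a right fibered multiderivator \cite[\S1.3]{Hor15}. A weak equivalence of $n$-ary correspondences, $n\ge1$, induces isomorphisms between the pull-back functors
\[ \xi^{\bullet,k}=\alpha_{k,*}\,f^{\bullet,k}(\alpha_1^*-,\overset{\widehat k}{\dots},\alpha_n^*-;\beta^*-). \]
\end{enumerate}
\end{SATZ}

\begin{proof}
1. By (D2) we may assume that $|Y|$ is a point. Write $\pi_A:A\to\cdot$ for the projection. Then $\EE(A):=D(\pi_A^*Y)$ is a left derivator, by the proof of Proposition~\ref{COMPARE}. For fixed $\vec E$, the rule $G(g)=g^*\vec E$ defines a pseudo-natural transformation $\XX\to\EE$, and $\Psi_D(e,g)(\vec E)=\hocolim G(g)$. Apply Lemma~\ref{TEST} and Proposition~\ref{KEY}.

2. The functor $\xi^{\bullet,k}$ represents the sets $\Hom_f(\alpha_1^*E_1,\dots,\alpha_n^*E_n;\beta^*F)$, so the claim does not depend on $k$. For $i\in I_k$, let $\xi_i$ be the induced correspondence with apex $i/A$ and $k$-th source $(\cdot,i^*S_k)$. Axiom (FDer4 right), and (FDer0 right) for the opfibration $i/A\to A$, give $i^*\xi^{\bullet,k}\cong\xi_i^{\bullet,k}$, naturally in $\xi$. The construction $\xi\mapsto\xi_i$ preserves weak equivalences by Lemma~\ref{TEST}. Using (Der2) for $k=1,\dots,n$ in turn, we reduce to the case in which every $I_k$ is a point.

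Let $\XX'(A)$ be the category of pairs $(\beta,f)$, where $\beta:A\to J$ is any functor and $f\in\Hom(\pi_A^*\vec S;\beta^*T)$. Its morphisms are the $\mu:\beta\Rightarrow\beta'$ with $f'=\SSS(\mu)f$. It is a discrete opfibration over $\Fun(A,J)$. Put
\[ G(\beta,f)=f^{\bullet,1}(\pi_A^*E_2,\dots,\pi_A^*E_n;\beta^*F). \]
We claim that $G$ commutes with restriction. By (Der2) it suffices to consider restriction to an object $a$. By (FDer0 right) for $a/A\to A$ we may assume that $a$ is initial. Then $\pi_A^*\dashv a^*$ is an adjunction of multicategories, for both $\DD$ and $\SSS$. Hence
\[ \Hom_{\id}(E_1,a^*G(\beta,f))=\Hom_f(\pi_A^*\vec E;\beta^*F)=\Hom_{a^*f}(\vec E;a^*\beta^*F), \]
which proves the claim.

So $G$ is a pseudo-natural transformation to the fiber of $\DD$ over $S_1$, which is a right derivator, and $\xi^{\bullet,1}=\holim_AG(\beta,f)$. A weak equivalence of correspondences induces weak equivalences $A/j\to A'/j$. The dual of Proposition~\ref{KEY} finishes the proof.
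\end{proof}

For admissible $\K$, we also write $\Psi_D$ for the induced pseudo-functor on $\K^{\hot}$.

\section{Free derivators and natural operations}\label{SFREE}

Let $\K$ be an admissible base. By a sum we mean a coproduct.

\begin{LEMMA}\label{SUMS}
Let $D$ be a left $\K$-derivator.
\begin{enumerate}
\item The categories $D(Y)$ have finite sums. These are preserved by morphisms of left $\K$-derivators, and by each $\Psi_D(\zeta)$ in each variable.
\item The categories $\K^{\hot}(\vec X;Y)$ have finite sums. These are preserved by composition in each variable, and by $\xi\mapsto\Psi_D(\xi)(\vec E)$.
\item $\K^{\hot}(\vec X;-)$ satisfies (D1).
\end{enumerate}
\end{LEMMA}

\begin{proof}
1. Let $\nabla$ be a Cartesian lift of the fold functor $|Y|\amalg\dots\amalg|Y|\to|Y|$. It is an opfibration, and (D1) identifies $\nabla^*$ with the diagonal. So $\nabla_!$ is the sum. It is preserved by morphisms, by $g^*$ because of (D4), and by the left adjoints $e_!$.

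2. By (B2), the disjoint union of correspondences is their sum in $\K^{\cor}(\vec X;Y)$. It preserves weak equivalences, so its adjunction with the diagonal passes to the localization. Pullbacks distribute over disjoint unions. By (D1), the sets $D_\xi(\vec E;F)$ take finite disjoint unions to products.

3. By (B2), a correspondence over a finite disjoint union amounts to one over each summand. The same holds for 1-morphisms, 2-morphisms and weak equivalences. Connected components and localizations commute with finite products.
\end{proof}

\begin{PAR}\label{POLY}
Fix objects $X_1,\dots,X_n$. Let $\Omega$ be the groupoid of words in the letters $1,\dots,n$. In the plain case it has only identities. In the symmetric case its morphisms $\sigma:v\to w$ are the permutations carrying $v$ to $w$. These act by isomorphisms $\K^{\hot}(X_v;Y)\to\K^{\hot}(X_w;Y)$. Let
\[ \PP_0(Y)=\bigoplus_w\K^{\hot}(X_w;Y) \]
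be the category of families $\xi=(\xi_w)$ with almost all members initial. It carries the monad
\[ (\mathsf T\xi)_w=\coprod_{\sigma:v\to w}\sigma\xi_v. \]
The category $\PP(Y)$ of {\bf polynomial correspondences} is the Kleisli category of $\mathsf T$. It has the objects of $\PP_0(Y)$, and
\[ \Hom_{\PP(Y)}(\xi,\xi')=\prod_w\Hom\Big(\xi_w,\coprod_{\sigma:v\to w}\sigma\xi'_v\Big). \]
In the plain case $\PP=\PP_0$. We call a family concentrated in one degree $w$ {\bf homogeneous}. In $\PP(Y)$ there are canonical isomorphisms $\sigma\xi\cong\xi$ for homogeneous $\xi$.

Let $\mathcal A$ have finite sums. A functor $\PP(Y)\to\mathcal A$ amounts to a functor $\phi$ on $\PP_0(Y)$ with an action $\phi\mathsf T\to\phi$. Consequently, the category of functors $\PP(Y)\to\mathcal A$ preserving finite sums is equivalent to the category of the following data:
\begin{itemize}
\item functors $\phi_w:\K^{\hot}(X_w;Y)\to\mathcal A$ preserving finite sums;
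\item isomorphisms $\phi_w\sigma\cong\phi_v$ for $\sigma:v\to w$, compatible with composition in $\Omega$.
\end{itemize}
Taking functor categories for $\mathcal A$ gives the same statement in several variables. Thus such functors and their transformations can be defined on homogeneous objects, and equalities of transformations can be checked there.
\end{PAR}

\begin{PROP}\label{FREE}
The categories $\PP(Y)$ form a left $\K$-derivator. Let $x_k\in\PP(X_k)$ be the identity correspondence, placed in degree $(k)$. For every left $\K$-derivator $D$, evaluation at $x_1,\dots,x_n$ is an equivalence
\[ \Hom(\PP,D)\to D(X_1)\times\dots\times D(X_n). \]
\end{PROP}

\begin{proof}
For $\zeta\in\K^{\hot}(Y_1,\dots,Y_m;U)$ and homogeneous $\xi_i\in\PP(Y_i)$ of degree $w_i$, put
\[ \PP(\zeta)(\xi_1,\dots,\xi_m)=\zeta\circ(\xi_1,\dots,\xi_m)\quad\text{in degree }w_1\cdots w_m. \]
This preserves finite sums in each variable by Lemma~\ref{SUMS}. It is equivariant for the block sum of permutations, and functorial in $\zeta$. By \ref{POLY} it extends to a functor $\prod\PP(Y_i)\to\PP(U)$.

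On homogeneous objects, the associativity and unit constraints are those of $\K^{\hot}$. In the symmetric case, the constraints for permuting the $Y_i$ are the canonical isomorphisms of \ref{POLY} for block permutations. On homogeneous objects the coherence conditions are the axioms of the (symmetric) 2-multicategory $\K^{\hot}$, so by \ref{POLY} they hold everywhere. Thus $\PP$ is a pseudo-functor on $\K^{\hot}$.

Restriction along 1-ary morphisms commutes with $\mathsf T$. So (D1) for $\PP$ follows from Lemma~\ref{SUMS}, 3. A Kleisli morphism $\xi\to\xi'$ is invertible exactly when the induced morphism $\mathsf T\xi\to\mathsf T\xi'$ is invertible in $\PP_0$. So (D2) follows from Proposition~\ref{CONS}, 3. By Theorem~\ref{UNIV}, $\PP$ is a left $\K$-derivator.

By Theorems~\ref{UNIV} and \ref{INV}, morphisms $\PP\to D$ are pseudo-natural transformations $\PP\to\Psi_D$ on $\K^{\hot}$. Given $E_k\in D(X_k)$, define
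\[ \phi^{E}(\xi)=\Psi_D(\xi)(E_w)\qquad\text{for $\xi$ homogeneous of degree }w. \]
By Lemma~\ref{SUMS} and the equivariance of $\Psi_D$, this extends to functors $\PP(Y)\to D(Y)$ preserving finite sums. The composition constraints of $\Psi_D$ give isomorphisms
\[ \phi^E\circ\PP(\zeta)\cong\Psi_D(\zeta)\circ(\phi^E,\dots,\phi^E) \]
on homogeneous objects. They extend to all objects, since both sides preserve finite sums in each variable. The coherence of $\Psi_D$ makes $\phi^E$ pseudo-natural. The construction is functorial in $E$, and $\phi^E(x_k)\cong E_k$.

Conversely, let $\phi$ be a morphism, and put $E_k=\phi(x_k)$. For homogeneous $\xi$ of degree $w$, its constraints give
\[ \phi(\xi)=\phi(\PP(\xi)(x_w))\cong\Psi_D(\xi)(E_w)=\phi^E(\xi). \]
By the axioms of a pseudo-natural transformation, these isomorphisms are natural, equivariant and compatible with composition. Since $\phi$ preserves finite sums, they extend to an invertible modification $\phi\cong\phi^E$, natural in $\phi$.
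\end{proof}

\begin{DEF}
Consider the 2-functors $D\mapsto\prod_kD(X_k)$ and $D\mapsto D(Y)$ on left $\K$-derivators. The category $\Op(X_1,\dots,X_n;Y)$ of {\bf natural operations} consists of the pseudo-natural transformations from the first to the second, and their modifications.
\end{DEF}

No linearity or exactness is required of an operation.

\begin{HAUPTSATZ}\label{MAIN}
Let $\K$ be an admissible base, plain or symmetric. For example, let $\K=\Dia^{\op}(\SSS)$ for any pre-multiderivator $\SSS$ with domain $\Cat$ satisfying (Der1) and (Der2).
\begin{enumerate}
\item Restriction is a biequivalence from the pseudo-functors $\K^{\hot}\to\CAT$ satisfying (D1) and (D2) to the left $\K$-derivators.
\item A 2-morphism of $\K^{\cor}$ is inverted by every $\Psi_D$ if and only if it is a weak equivalence.
\item The functor
\[ \PP(Y)\to\Op(X_1,\dots,X_n;Y),\qquad \xi\mapsto\Big(\vec E\mapsto\coprod_w\Psi_D(\xi_w)(E_w)\Big), \]
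is an equivalence. In particular, $\K^{\hot}(X_1,\dots,X_n;Y)\to\Op(X_1,\dots,X_n;Y)$ is fully faithful.
\end{enumerate}
\end{HAUPTSATZ}

\begin{proof}
Pseudo-functors on $\K^{\hot}$ are the pseudo-functors on $\K^{\cor}$ which invert weak equivalences, with the same transformations and modifications. So part 1 follows from Theorems~\ref{UNIV} and \ref{INV}.

By Proposition~\ref{FREE}, $\PP$ represents $D\mapsto\prod D(X_k)$. The bicategorical Yoneda lemma gives an equivalence $\PP(Y)\to\Op(X_1,\dots,X_n;Y)$ sending $\xi$ to $\vec E\mapsto\phi^E(\xi)$. This is the functor of part 3. The word $(1,\dots,n)$ has no nontrivial automorphism, so $\K^{\hot}(X_1,\dots,X_n;Y)\to\PP(Y)$ is fully faithful.

Consequently, a 2-morphism inverted by all $\Psi_D$ is invertible in $\K^{\hot}$. By Proposition~\ref{CONS}, 1., it is a weak equivalence. Together with Theorem~\ref{INV} this gives part 2.
\end{proof}

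The statement in the introduction follows by Proposition~\ref{COMPARE} and Example~\ref{ADM}. We add two variants. The first removes all hypotheses on $\Dia$ and $\K$ beyond those of Section~\ref{SBASE}.

\begin{PROP}\label{ANYDIA}
Let $\Dia$ and $\K$ be arbitrary. Put $\mathcal H_0=\K^{\cor}$, and let $\mathcal H_{r+1}$ be the localization of $\mathcal H_r$ at the 2-morphisms inverted by all $\Psi_D$. Then parts 1 and 3 of Main theorem~\ref{MAIN} hold with $\mathcal H=\colim_r\mathcal H_r$ in place of $\K^{\hot}$.
\end{PROP}

\begin{proof}
Each of the inverted classes is preserved by composition and by finite sums, and is detected on points by (D2). So Lemma~\ref{SUMS} holds for each $\mathcal H_r$ by induction, and hence for $\mathcal H$. Every $\Psi_D$ factors through $\mathcal H$, which replaces Theorem~\ref{INV}. A 2-morphism of $\mathcal H$ that is invertible at all points is inverted by all $\Psi_D$. It comes from some $\mathcal H_r$, so it becomes invertible in $\mathcal H_{r+1}$. This replaces Proposition~\ref{CONS}, 3. Nothing else about $\K^{\hot}$ was used in the proofs of Proposition~\ref{FREE} and of parts 1 and 3.
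\end{proof}

The second variant concerns {\bf infinite} derivators, those satisfying (D1) for all small disjoint unions. Here polynomials are replaced by power series. Let $\widehat\PP$ be defined like $\PP$, with $\prod_w$ in place of $\bigoplus_w$.

\begin{PROP}\label{INFINITE}
Let $\K$ be the base of Example~\ref{BASE2}, where $\mathcal S$ has essentially small categories of 1-morphisms.
\begin{enumerate}
\item The category of natural operations on infinite left $\K$-derivators is $\widehat\PP(Y)$.
\item In the plain case, all functors $\widehat\PP(\zeta)$ have right adjoints in each variable. The answer in 1.\ is therefore the same for the full sub-2-category of those $D$ which have all these right adjoints.
\end{enumerate}
\end{PROP}

\begin{proof}
1. Axiom (B2) holds for all small disjoint unions. Decomposing $J$ decomposes $M$, so by Corollary~\ref{COMPUTE} the infinite form of (D1) holds for $\K^{\hot}(\vec X;-)$. The functor $\Pi$ preserves disjoint unions, because $j/J$ is connected. So these are sums in $\K^{\hot}$. The proofs of Lemma~\ref{SUMS}, Proposition~\ref{FREE} and part 3 of the main theorem now apply with small sums in place of finite ones.

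2. The categories $\Hot(M)$ have small products. So it suffices to find a right adjoint of $L=\zeta\circ_k-:\Hot(M)\to\Hot(M')$. This functor is induced by $F\mapsto\Pi(\zeta\circ_k\Xi F)$, a functor $\Cat^M\to\Cat^{M'}$ preserving weak equivalences. By the second half of the proof of Proposition~\ref{WHISKER}, its value at an object of $M'$ is naturally weakly equivalent to an iterated Grothendieck construction of values $F(j(b),c)$. The index categories do not depend on $F$. By Thomason's theorem the functor preserves homotopy colimits. The induced functor between $\infty$-categories of diagrams of spaces thus has a right adjoint \cite[Corollary 5.5.2.9]{Lur09}, and so does $L$. The last assertion follows from the Yoneda lemma, since the sub-2-category contains $\widehat\PP$.
\end{proof}

\section{Monoidal derivators and six-functor-formalisms}\label{SEX}

\begin{BEISPIEL}\label{EXMON}
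Let $\SSS$ be represented by a locally small multicategory $\mathcal S$. Then $M$ is the category of elements of $(i,j)\mapsto\Hom_{\mathcal S}(\vec S(i);T(j))$, and Corollary~\ref{COMPUTE} gives the description in the introduction. For the final multicategory we find that the operations on monoidal left derivators are
\[ \Op(I_1,\dots,I_n;J)\simeq\bigoplus_{(k_1,\dots,k_r)}\Hot(I_{k_1}^{\op}\times\dots\times I_{k_r}^{\op}\times J). \]
For instance, every operation $\DD(\cdot)\to\DD(\cdot)$ has the form $E\mapsto\coprod_{r\le N}\hocolim_{A_r}E^{\otimes r}$, with constant diagrams, and the homotopy types of the $A_r$ are unique. For infinite closed monoidal derivators and cocontinuous monoidal morphisms, Proposition~\ref{INFINITE} gives the product in place of the sum.

The localization cannot be omitted. The category $\Hom_{\Dia^{\cor}}(\cdot\,;\cdot)$ consists of small categories and of functors modulo zigzags of natural transformations. Its functor to $\Hot(\cdot)$ is not full, because a finite poset modelling the circle has only finitely many endofunctors. Nor is it faithful. Let $B$ be the contractible poset $0\to1\leftarrow2\to\cdots$. The inclusion of the discrete category $\mathbb N$ into $B$ and a constant functor agree in $\Hot(\cdot)$. They are not connected by a finite zigzag, since a natural transformation moves each value by at most one step.
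\end{BEISPIEL}

\begin{BEISPIEL}\label{EXSYM}
Consider symmetric monoidal left derivators, and let $\PP$ be free on one object $x\in\PP(\cdot)$. By \ref{POLY}, the endomorphisms of $x^{\otimes r}$ are the maps in $\Hot(\cdot)$ from a point to the discrete set $\Sigma_r$. So the permutations are the only natural endomorphisms of $E^{\otimes r}$, and they are distinct.

This action has no natural coherent lift for $r\ge2$. Indeed, let $\xi\in\PP(B\Sigma_r)$ have underlying object $(K_m)_m\cong x^{\otimes r}$. Applying $\mathsf T$ shows that $K_r$ is contractible and that the other $K_m$ are empty. The group $\Sigma_r$ acts on $(K_m)_m$ through morphisms of $\PP_0(\cdot)$, hence trivially. Thus no operation $\DD(\cdot)\to\DD(B\Sigma_r)$ lifts the permutation action on $E^{\otimes r}$. The usual construction of the extended power $(E^{\otimes r})_{h\Sigma_r}$, available in every cocomplete symmetric monoidal $\infty$-category, cannot be carried out from the axioms of a symmetric monoidal left derivator.
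\end{BEISPIEL}

\begin{BEISPIEL}
Let $\mathcal T$ be an essentially small category with finite limits. Let $\K$ be the base defined by the symmetric 2-multicategory $\mathcal T^{\cor}$ of \cite[Definition 3.1]{Hor16}. A left $\K$-derivator carries the functors $g^*$, $f_!$ and $\otimes$ of a six-functor-formalism, together with restrictions and left Kan extensions. For objects $X_k,Y$ of $\mathcal T$, Corollary~\ref{COMPUTE} gives
\[ \K^{\hot}(X_1,\dots,X_n;Y)\simeq\prod_{[U]}\Hot(B\Aut(U)), \]
where $U$ runs over the isomorphism classes of objects of $\mathcal T$ over $X_1\times\dots\times X_n\times Y$.

The operation $f_!(g_1^*-\otimes\dots\otimes g_n^*-)$ defined by $U$ corresponds to the free orbit of $\Aut(U)$. By the main theorem, every natural morphism between two such operations comes from a unique isomorphism of correspondences. More generally, for any $\mathcal S$ as in Proposition~\ref{INFINITE}, the 1-morphisms of $\mathcal S$ correspond to representable presheaves. The natural morphisms between the operations they define are therefore exactly the 2-morphisms of $\mathcal S$.
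\end{BEISPIEL}

\end{document}
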